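\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title[Compactness properties of $\Bir(X)$]{The group of birational transformations of a surface is compactly presented and of type $C_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

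\begin{document}

\begin{abstract}
We prove that the group of birational transformations of any real or complex projective surface is compactly presented and has all the higher compactness properties $C_n$. The proof first fills spheres by transformations of bounded degree, and then passes from bounded degree to compact sets by semi-algebraic geometry. It follows that a Cremona group of rank at least two over a local field has all these properties as soon as it is compactly generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a local field $k$, the Cremona group $\Bir(\PP^n_k)$ is a Hausdorff topological group for the Euclidean topology of Blanc and Furter \cite{BF13}. Schaffler \cite{Sch26} has extended this topology to $\Bir(X)$ for every geometrically integral projective variety $X$. These groups are in general not locally compact, but one can still ask which finiteness properties they share with Lie groups.

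A topological group is \emph{compactly presented} if it has a presentation with a compact set of generators and relators of bounded length. Zimmermann \cite{Zim16} proved that $\Bir(\PP^2_\C)$ has this property, the generators being the standard quadratic involution and a compact neighbourhood of $1$ in $\Aut(\PP^2_\C)$. A simpler presentation was later found in \cite{UZ19}. On the other hand, $\Bir(\PP^n_\C)$ is not compactly generated when $n\geq3$ \cite[Lemma~5.17]{BF13}. The real group $\Bir(\PP^2_\R)$ is generated in bounded degree \cite{BM14}, but not by its linear elements and a countable set \cite{Zim18}, so it has no presentation of the above shape.

Compact generation and compact presentation are the first two steps of a hierarchy due to Abels and Tiemeyer \cite{AT97}. Call a subset $S$ of a group $G$ \emph{symmetric} if $1\in S=S^{-1}$. The \emph{Rips complex} $P_S(G)$ is the simplicial complex whose simplices are the finite sets $\Delta\subset G$ with $\Delta^{-1}\Delta\subset S$. A topological group $G$ is \emph{of type $C_n$} if every compact symmetric set $S$ is contained in a compact symmetric set $S'$ such that all maps from spheres of dimension less than $n$ to $P_S(G)$ are null-homotopic in $P_{S'}(G)$. It is \emph{of type $C_\infty$} if this holds for all $n$. For discrete groups, $C_n$ is the finiteness property $F_n$. For locally compact groups, $C_2$ is equivalent to compact presentation. This equivalence relies on Baire's theorem, so we treat the two properties separately.

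Our main result extends Zimmermann's theorem to the whole hierarchy, to the real numbers and to all surfaces.

\begin{ThmA}[Theorems~\ref{thm:Cinfty} and \ref{thm:cp}]
Let $X$ be a smooth geometrically connected projective surface over $\R$ or $\C$, and give $G=\Bir(X)$ the Euclidean topology.
\begin{enumerate}
\item The group $G$ is compactly presented. The compact set of generators can be chosen to contain any given compact set.
\item Every compact symmetric set $S\subset G$ is contained in a compact symmetric set $S'$ such that every map from a sphere, of any dimension, to $P_S(G)$ is null-homotopic in $P_{S'}(G)$. In particular, $G$ is of type $C_\infty$.
\end{enumerate}
\end{ThmA}

For the plane one can never take $S'=S$ (Proposition~\ref{prop:notcontr}). Part (2) concerns the family of all compact subsets; we make no claim about the higher connectivity of the word metric of one particular generating set.

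The geometric input is the following statement, in which the topology plays no role.

\begin{ThmB}[Corollary~\ref{cor:B}]
Let $G$ be as in Theorem A. For every $n$, each symmetric set $S$ of bounded degree is contained in a symmetric set $S'$ of bounded degree such that all maps $\Sp^n\to P_S(G)$ are null-homotopic in $P_{S'}(G)$. Moreover, $G$ has a presentation with generators of bounded degree and relators of bounded length.
\end{ThmB}

Theorem A settles the question for all Cremona groups over local fields.

\begin{CorC}[Corollary~\ref{cor:C}]
Let $k$ be a local field and $n\geq 2$. If $n=2$ and $k$ is $\R$ or $\C$, then $\Bir(\PP^n_k)$ is compactly presented and of type $C_\infty$. In all other cases it is not compactly generated.
\end{CorC}

For surfaces of Kodaira dimension $-\infty$, we prove Theorem B by running the minimal model program on a family of ample classes. This approach to the Sarkisov program is due to Hacon and McKernan \cite{HM13} and Kaloghiros \cite{Kal13}, and we use it in the form given for surfaces by Lamy and Zimmermann \cite{LZ20}. Y.~He \cite{He23} has obtained a contractible complex of Mori fibre spaces in this way. Two obstacles separate such a complex from Theorem A. First, conic bundles form an unbounded family; we move them into a bounded one by elementary transformations at general points. Second, even bounded families have non-compact parameter spaces. Here we use that a semi-algebraic set retracts onto a compact subset, and that a continuous deformation of bounded degree can be followed by small steps. The latter idea is modelled on the classical proof that connected Lie groups are compactly presented.

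In non-negative Kodaira dimension, $G$ is a Lie group and the result is essentially a known consequence of the work on the cone conjecture; compare \cite{Tot10,BLL20,Kik24}. We include a proof of this case for completeness. For $X=\PP^2$, the preprint \cite{Sch26} is not needed.

Section~\ref{sec:prelim} fixes the language. Section~\ref{sec:fib} attaches elements of $G$ to conic bundles and del Pezzo surfaces, and Section~\ref{sec:degree} proves Theorem B. The two parts of Theorem A are proved in Sections~\ref{sec:Cinfty} and \ref{sec:cp}, and Section~\ref{sec:sharp} discusses their sharpness.

\section{Degrees, topology and Rips complexes}\label{sec:prelim}

Until Section~\ref{sec:sharp}, $k$ is $\R$ or $\C$, and $X$ and $G$ are as in Theorem A. We fix an embedding $X\subset\PP^N_k$ by a complete linear system $|H|$. All constants may depend on $X$ and $H$.

Let $\HH_d$ be the set of $(N+1)$-tuples of forms of degree $d$ on $X$, up to scalars, that define an element of $G$. Let $\pi_d\colon\HH_d\to G$ be the natural map and $G_d$ its image. A subset of $G$ has \emph{bounded degree} if it lies in some $G_d$. We use the following facts from \cite{BF13} for $X=\PP^2$ and from \cite{Sch26} in general.
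\begin{itemize}
\item The set $\HH_d$ is Zariski locally closed in the projective space of all tuples.
\item Declare a subset of $G$ closed if its preimage in each $\HH_d$ is closed for the Euclidean topology. Then $G$ is a Hausdorff topological group, and its compact subsets have bounded degree.
\item This is the finest topology for which algebraic families are continuous. In particular, it depends only on the birational class of $X$.
\end{itemize}

A \emph{model} is a smooth projective surface over $k$ with a birational map to $X$. We identify a numerical class on a model of $X$ or of $X_\C$ with its pull-backs to higher models, and call it \emph{integral} if it is the class of a divisor over $\C$. The group $G$ acts on these classes by push-forward and preserves the intersection form. By the Hodge index theorem,
\[\cosh\dist(L,L')=\frac{L\cdot L'}{\sqrt{L^2\,L'^2}}\]
defines a $G$-invariant pseudo-metric on big and nef classes. If $L^2,L'^2\geq1$, a bound on $L\cdot L'$ therefore bounds $\dist(L,L')$. We write $|g|=\dist(H,gH)$.

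\begin{Lem}
A subset of $G$ has bounded degree if and only if $|g|$ is bounded on it. In particular, products and inverses of sets of bounded degree have bounded degree.
\end{Lem}

\begin{proof}
The number $e=H\cdot gH$ is the degree of a member $C$ of the mobile linear system on $X$ defining $g$. If $g\in G_d$, then $e\leq dH^2$. Conversely, pushing $C$ forward and pulling it back by a finite linear projection $X\to\PP^2$ shows that $eH-C$ is linearly equivalent to an effective divisor. So $g$ is given by sections of $dH$ for every $d\geq e$, and these are forms once $d$ exceeds a constant.
\end{proof}

\begin{Lem}\label{lem:top}
\begin{enumerate}
\item The maps $\pi_d\colon\HH_d\to G$ are proper. In particular, $1$ has a countable basis of compact neighbourhoods in $G_d$.
\item Each equation $\pi_{d_1}(x_1)^{\pm1}\cdots\pi_{d_l}(x_l)^{\pm1}=1$ defines a semi-algebraic subset of $\HH_{d_1}\times\dots\times\HH_{d_l}$.
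\end{enumerate}
\end{Lem}

\begin{proof}
(1) A non-zero tuple $x$ defines the same map as $y\in\HH_e$ if and only if $x_iy_j=x_jy_i$ on $X$ for all $i,j$. Since the projective space of tuples is compact, $\pi_d^{-1}(\pi_e(C))$ is compact for every compact $C\subset\HH_e$. Taking for $C$ a point shows that $\pi_d$ has compact fibres. Taking a convergent sequence with its limit shows that $\pi_d$ is closed.

(2) The equation $\pi_a(x)\pi_b(y)=\pi_c(z)$ says that the tuples $x\circ y$ and $z$ are proportional. The general case follows by introducing the partial products, which have bounded degree, and applying the Tarski--Seidenberg theorem.
\end{proof}

We also use the following consequences of semi-algebraic triangulation \cite[\S9.2]{BCR98}: a semi-algebraic set is locally connected, has finitely many connected components, and admits a strong deformation retraction onto a compact subset. For the last assertion, write the set as a union of open simplices of a finite complex, and retract onto the part of the barycentric subdivision spanned by their barycentres.

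It will be convenient to replace maps to Rips complexes by maps to $G$ itself.

\begin{Def}
Let $Z$ be a topological space and $S,T\subset G$. A map $f\colon Z\to G$ is \emph{$S$-continuous} if every $z\in Z$ has a neighbourhood that is sent into $f(z)S$. A map $f'$ is \emph{$T$-close} to $f$ if $f'(z)\in f(z)T$ for all $z$.
\end{Def}

\begin{Rmk}\label{rmk:cont}
The following facts are immediate. One can check $S$-continuity on a finite closed cover. A map that is $T$-close to an $S$-continuous map is $T^{-1}ST$-continuous. If $f$ is $S$-continuous on a compact polyhedron, then in any fine enough triangulation we have $f(\Delta)^{-1}f(\Delta)\subset S^{-1}S$ for all closed simplices $\Delta$. We call such a triangulation \emph{adapted} to $f$.
\end{Rmk}

\begin{Lem}\label{lem:rips}
Let $S\subset T$ be symmetric. If every $S$-continuous map $\Sp^n\to G$ has a $T$-continuous extension to the ball, then every continuous map $\alpha\colon\Sp^n\to P_S(G)$ is null-homotopic in $P_{T^2}(G)$.
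\end{Lem}

\begin{proof}
Let $f(z)$ be a vertex of the smallest simplex containing $\alpha(z)$. The open star of $f(z)$ is a neighbourhood of $\alpha(z)$, so $f$ is $S$-continuous. Extend it to the ball, and cover the ball by finitely many open sets $V_i$ with $f(V_i)\subset g_iT$. For a subordinate partition of unity $(\lambda_i)$, put $\beta=\sum\lambda_ig_i$. All vertices involved in $\beta(z)$, and in $\alpha(z)$ when $z\in\Sp^n$, lie in $f(z)T$. Hence $\beta$ maps the ball to $P_{T^2}(G)$, and $\beta|_{\Sp^n}$ is linearly homotopic to $\alpha$ in this complex.
\end{proof}

\section{Conic bundles and del Pezzo surfaces}\label{sec:fib}

In this section $X$ has Kodaira dimension $-\infty$ and irregularity $q$.

\begin{Def}
A \emph{fibration} $\phi=(Y\to B)$ is a model $Y$ with a surjective morphism with connected fibres onto a point or a smooth curve $B$, such that $-K_Y$ is relatively ample. Fibrations are taken up to isomorphisms compatible with the maps to $X$. The \emph{rank} of $\phi$ is $\rho(Y)-\rho(B)$, with Picard numbers over $k$.

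If $B$ is a point, $Y$ is a del Pezzo surface and we put $F=0$. If $B$ is a curve, $Y$ is a conic bundle and $B$ has genus $q$. We then denote by $F$ the class of a geometric fibre, and call $k(B)\subset k(X)$ the \emph{pencil} of $\phi$.

We write $\phi'\leq\phi$ if the induced map $Y\dashrightarrow Y'$ is a morphism and either $B$ is a point, or $\phi$ and $\phi'$ are conic bundles with the same pencil.
\end{Def}

For given $\phi$, there are only finitely many $\phi'\leq\phi$. At least one of them has rank one, and all those different from $\phi$ have smaller rank. A conic bundle with $s$ singular geometric fibres has $K_Y^2=8-8q-s$.

\begin{Lem}\label{lem:finite}
The group $G$ has finitely many orbits on del Pezzo models of Picard number one, and finitely many orbits on pencils. The number of singular fibres of a conic bundle of rank at most $r$ is bounded by a constant $s_r$.
\end{Lem}

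\begin{proof}
Over $\C$, the only such del Pezzo surface is $\PP^2$, every conic bundle is birational over $B$ to $B\times\PP^1$, and we can take $s_r=r$.

Over $\R$ we use the classification of real surfaces, for which we refer to \cite{Kol97}. Let $a$ be the number of connected components of $X(\R)$, a birational invariant. A conic bundle of rank one has at most $2a$ singular fibres \cite[Theorem~2.2]{Kol97}, so we can take $s_r=2a+2r$. If $q>0$, there is a unique pencil and no del Pezzo model. Assume that $q=0$.

A del Pezzo surface of Picard number one is $\PP^2$, the quadric sphere, or has degree $2$ or $1$. In the last two cases $a$ is $4$ or $5$, and the surface is determined up to isomorphism by its birational class \cite[Theorems~1.8, 2.2 and 3.5]{Kol97}. This proves the first assertion.

Consider a conic bundle $Y\to B$ of rank one. If $B(\R)=\emptyset$, every conic over $\R(B)$ has a point \cite{Wit34}, so these pencils form at most one orbit. If $B=\PP^1$, the orbit of the pencil is determined by the image $I\subset\PP^1(\R)$ of $Y(\R)$, up to $\mathrm{PGL}_2(\R)$ \cite[Theorem~4.5]{Kol97}. For $a\leq1$, the set $I$ is empty, an interval or the whole circle. For $a\geq2$, it consists of $a$ intervals, the singular fibres lie over their endpoints, and $K_Y^2=8-2a$. If $a\geq3$, there is a single orbit \cite[Theorem~4.3]{Kol97}.

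Let $a=2$. By the Sarkisov program, any two fibrations of rank one are joined by a chain in which consecutive terms lie below a common fibration of rank two \cite[Theorem~3.1]{LZ20}. As there is no del Pezzo model of Picard number one, the pencil can only change on a quartic del Pezzo surface with two conic bundles, whose fibres satisfy $F+F'=-K_Y$. They define a double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(2,2)$. For both conic bundles, the singular fibres lie over the four branch points of the projection of this curve. So the $j$-invariant of the endpoints of $I$ is the same for all pencils, which leaves finitely many possibilities.
\end{proof}

By a \emph{section} of a conic bundle we mean a section of $Y_\C\to B_\C$.

\begin{Lem}\label{lem:sections}
Let $Y\to B$ be a conic bundle with $s$ singular fibres.
\begin{enumerate}
\item Any two sections satisfy $(C-C')^2\geq-s$, hence $C^2+C'^2\geq-s$ if they are distinct. In particular, there is a least integer $e(Y)\geq0$ such that $C^2\geq-e(Y)$ for all sections $C$.
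\item Let $m\geq0$ be an integer. If $m\geq e(Y)+s+2q$, then $-K_Y+mF$ is ample. If $-K_Y+mF$ is ample, then $e(Y)\leq m+1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p\colon Y_\C\to P$ contract in each singular fibre the component disjoint from $C$, and let $p'\colon Y_\C\to P'$ contract the other components. On the ruled surface $P$, the difference of two sections has square zero. Each of the $s$ blow-ups lowers this square by at most one, which gives (1).

The two components of a singular fibre add up to $F$, so
\[2(-K_Y+mF)=\bigl(-K_P+(m-\tfrac s2)F\bigr)+\bigl(-K_{P'}+(m-\tfrac s2)F\bigr).\]
We have $e(P),e(P')\leq e(Y)$. For $m\geq e(Y)+s+2q$, the two summands are thus ample on $P$ and $P'$ \cite[V.2.20, V.2.21]{Har77}. Their sum is ample because $(p,p')$ is finite. The converse follows from $(-K_Y+mF)\cdot C=C^2+2-2q+m$.
\end{proof}

\begin{Lem}\label{lem:cobounded}
For every integer $m\geq0$ there is a constant $c$ with the following property. If $Y\to B$ is a fibration and $L=-K_Y+mF$ is ample, then $\dist(L,gH)\leq c$ for some $g\in G$.
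\end{Lem}

\begin{proof}
Here ``bounded'' means bounded in terms of $m$. The push-forward $L'$ of $L$ to a fibration of rank one below $Y\to B$ is ample and of the same form, with $m$ possibly replaced by $0$. Since $L\cdot L'=L'^2\leq9+4m$, we may assume that the rank is one. By Lemma~\ref{lem:finite}, it then suffices to treat conic bundles $\eta\colon Y\to B$ with one fixed pencil. Their number $s$ of singular fibres is bounded.

For $t\in\C(X)^*$, let $\deg t$ be the intersection number of $L$ with the polar divisor of $t$ on $Y_\C$. Then $\deg(tu)\leq\deg t+\deg u$, and on $\C(B)$ this is twice the usual degree. Call $t$ a \emph{coordinate} if $\C(X)=\C(B)(t)$, and let $[t]$ be the class of a fibre of $t$ on a model where $t$ is a morphism. The class $[t]+F$ is nef, has square $2$, and satisfies $([t]+F)\cdot L=\deg t+2$. So it suffices to find a coordinate of bounded degree that is the image of a fixed coordinate $t_0$ by an element of $G$ acting trivially on $B$.

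Let $D=C+\eta^*\beta$, where $C$ is a section and $\beta$ is a divisor on $B_\C$. Then $h^2(D)=0$, and Riemann--Roch and adjunction give $\chi(D)=-K_Y\cdot D$. Choose $\beta$ so that $\chi(D)\in\{m+3,m+4\}$. Each member of $|D|$ is a section plus a vertical divisor. If this section were always the same, the moving part of $|D|$ would consist of at most $L\cdot D/2$ fibres, and we would get
\[\chi(D)\leq h^0(D)\leq1+\tfrac12L\cdot D=1+\tfrac12(\chi(D)+m),\]
which is false. Hence some pencil in $|D|$ defines a coordinate $t_1$, and $\deg t_1\leq2m+4$. If $k=\C$ we are done, since $\mathrm{PGL}_2(\C(B))\subset G$ is transitive on coordinates.

Let $k=\R$. We have $\bar t_1=M(t_1)$ for some $M\in\mathrm{PGL}_2(\C(B))$, and the section $t_1=\lambda$ is real if and only if $M(\lambda)=\bar\lambda$. This cannot hold for all $\lambda\in\{0,1,-1,i\}$. So some member $D_1\in|D|$ contains a section $C_1\neq\bar C_1$. Let $\beta'$ be effective of degree $q+s$, and put $E=D_1-\bar D_1+\eta^*\beta'$. Then $E^2=(C-\bar C)^2\geq-s$ and $-K_Y\cdot E=2(q+s)$, so $\chi(E)\geq1$. As $h^2(E)=0$ and $E\cdot F=0$, the divisor $E$ is linearly equivalent to an effective vertical divisor. This gives a coordinate $t_2$ of bounded degree whose divisor has horizontal part $C_1-\bar C_1$.

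The function $f=t_2\bar t_2$ lies in $\R(B)^*$ and has bounded degree, and the generic fibre of the pencil is the conic $x^2+y^2=f$. Fix once and for all a coordinate $t_0$ with $f_0=t_0\bar t_0\in\R(B)^*$. The quaternion algebras $(-1,f)$ and $(-1,f_0)$ over $\R(B)$ have the same conic, so $f_0/f=u\bar u$ for some $u\in\C(B)^*$.

We can choose $u$ of bounded degree. Indeed, since $\dv u+\overline{\dv u}=\dv(f_0/f)$, we can write $\dv u=\gamma_0+\gamma-\bar\gamma$, where the absolute values of the coefficients of $\gamma_0$ have bounded sum. Adding a real divisor to $\gamma$, we arrange that $\deg\gamma\in\{q,q+1\}$. Then $\gamma+\dv w$ is effective for some $w\in\C(B)^*$, and we replace $u$ by $uw/\bar w$.

Now $t=ut_2$ is a coordinate of bounded degree with $t\bar t=f_0$. The $\C(B)$-automorphism $t_0\mapsto t$ of $\C(X)$ commutes with conjugation, so it comes from an element of $G$.
\end{proof}

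The invariant $e(Y)$ need not be bounded in terms of the rank. The next proposition gets around this.

\begin{Prop}\label{prop:marking}
There are constants $c(r)$ and $c(r,m)$ with the following property. For every finite set $\Phi$ of fibrations of rank at most $r$, there are elements $g_\phi\in G$, $\phi\in\Phi$, such that:
\begin{enumerate}
\item if $\phi=(Y\to B)$ and $-K_Y+mF$ is ample for an integer $m\geq0$, then $\dist(g_\phi H,-K_Y+mF)\leq c(r,m)$;
\item if $\phi'\leq\phi$, then $|g_\phi^{-1}g_{\phi'}|\leq c(r)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose a section of minimal self-intersection on each conic bundle in $\Phi$. Then choose points $p_1,p_2,\ldots\in X(\C)$ near which all models in $\Phi$ are isomorphic to $X$. We require that, on each conic bundle in $\Phi$, they lie in distinct smooth fibres and outside the chosen section. If $k=\R$, we also require $p_{2i}=\bar p_{2i-1}$. Let $E_i$ be the exceptional class of $p_i$.

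Let $\phi\in\Phi$ be a conic bundle, and let $j$ be the even integer in $\{e(Y),e(Y)+1\}$. The elementary transformations at $p_1,\dots,p_j$ give a conic bundle $Y^+$ over $k$ with the same singular fibres and with
\[K_{Y^+}=K_Y+\sum_{i\leq j}(2E_i-F).\]
If $e(Y)=0$, then $Y^+=Y$. Otherwise the chosen section has square $0$ or $1$ on $Y^+$. In both cases $e(Y^+)\leq s_r+1$ by Lemma~\ref{lem:sections}(1). Hence $L_\phi=-K_{Y^+}+m_rF$ is ample for $m_r=2s_r+2q+1$. If $B$ is a point, put $L_\phi=-K_Y$. In all cases $1\leq L_\phi^2\leq9+4m_r$. Lemma~\ref{lem:cobounded} provides $g_\phi$ with $\dist(g_\phi H,L_\phi)$ bounded in terms of $r$.

Assertion (1) is clear if $B$ is a point. For a conic bundle we have $j\leq m+2$ by Lemma~\ref{lem:sections}(2), and (1) follows from
\[(-K_Y+mF)\cdot L_\phi=K_Y^2+2m+2m_r+2j.\]

For (2), suppose first that $B$ is a point. Then $-K_{Y'}$ is ample and $K_Y\cdot K_{Y'}=K_{Y'}^2\leq9$, so we conclude by (1) with $m=0$. Otherwise $Y_\C\to Y'_\C$ contracts $l\leq s_r$ components of fibres. Then $|e(Y)-e(Y')|\leq l$, so $|j-j'|\leq l+1$. The classes $K_Y-K_{Y'}$ and $2E_i-F$ are pairwise orthogonal, of squares $-l$ and $-4$. Therefore
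\[2L_\phi\cdot L_{\phi'}=L_\phi^2+L_{\phi'}^2+l+4|j-j'|\]
is bounded in terms of $r$.
\end{proof}

\section{Filling spheres in bounded degree}\label{sec:degree}

The aim of this section is the following proposition, for arbitrary $X$. The \emph{multiplicity} of a cover is the largest number of its members with a common point.

\begin{Prop}\label{prop:degree}
Let $S\subset G$ be a symmetric set of bounded degree.
\begin{enumerate}
\item The set $S$ lies in a power of a symmetric set $Q_0$ of bounded degree that does not depend on $S$.
\item For every $n\geq0$ there is a set $T$ of bounded degree such that every $S$-continuous map $\Sp^n\to G$ has a $T$-continuous extension to the ball.
\item There are an integer $r$ and a set $T$ of bounded degree such that, for every compact polyhedron $Z$ and every $S$-continuous $f\colon Z\to G$, there is a finite open cover of $Z$ of multiplicity at most $r$ by sets $V$ with $f(V)^{-1}f(V)\subset T$.
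\end{enumerate}
\end{Prop}

\subsection{Kodaira dimension $-\infty$}
Let $W$ be a model and $\Amp(W)\subset N^1(W)_\R$ its ample cone. For $A\in\Amp(W)$, let $\tau(A)>0$ be the least $t$ such that $K_W+tA$ is pseudo-effective. The function $1/\tau$ is concave, so $\tau$ is continuous. The next lemma is a version of the construction in \cite[\S3]{LZ20}.

\begin{Lem}\label{lem:mmp}
Each $A\in\Amp(W)$ determines a fibration $\phi(A)=(Y\to B)$, with a birational morphism $p\colon W\to Y$, such that:
\begin{enumerate}
\item $K_W+\tau(A)A=bF+E$, where $b\geq0$ and $E$ is effective and $p$-exceptional;
\item if $\phi(A)$ has rank $r$, then $A$ lies in a rational subspace of $N^1(W)_\R$ of codimension $r-1$;
\item $\phi(A')\leq\phi(A)$ for all $A'$ near $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\tau=\tau(A)$. If $K_W+\tau A$ is not nef, it is negative on some $K_W$-negative extremal ray. As $K_W+\tau A$ is pseudo-effective, the contraction of this ray is birational. The push-forward of $A$ is ample, and that of $K_W+\tau A$ is pseudo-effective and not big. Repeating this, we reach $p\colon W\to Y$ such that $P=K_Y+\tau p_*A$ is nef and $P^2=0$. Moreover $K_W+\tau A=P+E$, where $E$ is effective and its support is the exceptional locus of $p$.

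If $P=0$, then $Y$ is a del Pezzo surface; we take $B$ to be a point and $b=0$. Otherwise $P$ defines a $K_Y$-negative face of the cone of curves. Its contraction is a conic bundle $Y\to B$ with $P=bF$ and $b>0$. The result does not depend on the choices, since $P+E$ is the Zariski decomposition. This proves (1). Assertion (2) holds because $p_*A$ lies in the span of $K_Y$ and $F$.

For $A'$ near $A$, the same contractions are negative for $K_W+\tau(A')A'$, so $W\to Y'$ factors through $Y$. This proves (3) if $B$ is a point. Suppose that $B$ is a curve, and put $t=2/(A'\cdot F)$. The class $K_Y+tp_*A'$ lies in $F^\perp$ and is close to $bF$. The effective vertical classes form a cone in $F^\perp$ with $F$ in its interior. Hence $K_W+tA'-\frac b2F$ is effective and vertical. It follows that $t=\tau(A')$, and that the positive part of $K_W+tA'$ is a positive multiple of $F$. So $\phi(A')$ has the same pencil as $\phi(A)$.
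\end{proof}

We say that $W$ \emph{resolves} $g\in G$ if the composition of $W\dashrightarrow X$ with $g^{-1}$ is a morphism. Then $gH$ is the pull-back of $H$ by this morphism.

\begin{Lem}\label{lem:control}
For every $\delta\geq0$ there are integers $r,m,c$ with the following property. Suppose that $W$ resolves $g_0,\dots,g_l$, and that $|g_0^{-1}g_i|\leq\delta$ for all $i$. Let $A$ be the sum of a convex combination of the $g_iH$ and an ample class $\varepsilon$ with $\varepsilon\cdot g_0H\leq1$. Then $\phi(A)$ has rank at most $r$, the class $L=-K_Y+mF$ is ample, and $(L+F)\cdot g_0H\leq c$.
\end{Lem}

\begin{proof}
We may assume that $g_0=1$. Then $A^2\geq1$, and $A\cdot H$ is bounded in terms of $\delta$. Fix $\tau_0$ such that $K_X+\tau_0H$ is pseudo-effective. Each $K_W+\tau_0g_iH$ is then pseudo-effective, so $\tau=\tau(A)\leq\tau_0$. Fix also a nef class $C$ on $X$ with $K_X\cdot C<0$ and $H-C$ nef. The inequality
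\[0\leq(K_W+\tau A)\cdot C\leq K_X\cdot C+\tau A\cdot H\]
bounds $\tau$ away from $0$.

Next, $b\leq bF\cdot H\leq(K_W+\tau A)\cdot H$ is bounded by some integer $m$ depending only on $\delta$. Then $L=\tau p_*A+(m-b)F$ is ample. For a conic bundle we have $1\leq L^2=8-8q-s+4m$, which bounds $s$ and hence the rank. A del Pezzo surface has rank at most $9$.

Finally, $\tau A\cdot(L+F)\leq L^2+2\leq11+4m$. So $L+F$ is at bounded distance from $A$, hence from $H$. Its square is bounded, and therefore so is $(L+F)\cdot H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree} in Kodaira dimension $-\infty$]
Let $Z$ be a finite simplicial complex whose vertices $v$ are labelled by elements $g_v\in G$. Choose a model $W$ resolving all $g_v$, and ample classes $\varepsilon_v$ on $W$ with $\varepsilon_v\cdot g_wH\leq1$ for all $v,w$. Extend $v\mapsto g_vH+\varepsilon_v$ affinely on simplices to a map $A\colon Z\to\Amp(W)$, and put $\phi(z)=\phi(A(z))$. By Lemma~\ref{lem:mmp}(3),
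\begin{equation}\label{eq:semi}
\phi(z')\leq\phi(z)\quad\text{for $z'$ near $z$}.
\end{equation}
By compactness, the set $\Phi=\phi(Z)$ is finite.

There are countably many rational subspaces of $N^1(W)_\R$. So we can choose the $\varepsilon_v$ such that, for each simplex, the classes at its vertices are linearly independent modulo every rational subspace of codimension greater than $\dim Z$. By Lemma~\ref{lem:mmp}(2), all elements of $\Phi$ then have rank at most $\dim Z+1$.

(2) Let $f\colon\Sp^n\to G$ be $S$-continuous. Take for $Z$ the cone over an adapted triangulation, with $g_v=f(v)$ on the sphere and label $1$ at the apex. Apply Proposition~\ref{prop:marking} to $\Phi$ with $r=n+2$, and put $\tilde f(z)=g_{\phi(z)}$. By \eqref{eq:semi}, this map is $T_0$-continuous for $T_0=\{g:|g|\leq c(n+2)\}$. For $z\in\Sp^n$, Lemma~\ref{lem:control} and Proposition~\ref{prop:marking}(1) bound $|f(z)^{-1}\tilde f(z)|$ in terms of $S$ and $n$. Replacing $\tilde f$ by $f$ on the sphere gives the required extension, by Remark~\ref{rmk:cont}.

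(1) Let $g\in S$. Take for $Z$ an edge with labels $1$ and $g$, and for $W$ the blow-up of the base-points of $g^{-1}$. If $C$ is the push-forward of $gH$ to $X$, there are at most $C^2\leq(C\cdot H)^2$ base-points. So $\rho(W_\C)$ is bounded in terms of $S$.

Each element of $\Phi$ is determined by the pair $(L,F)$ of Lemma~\ref{lem:control}, which consists of integral nef classes of $H$-degree at most $c$. The quadratic form $2(x\cdot H)^2-H^2x^2$ is integral and positive definite, and is at most $2c^2$ on such classes. By a packing argument, their number is bounded in terms of $c$ and $\rho(W_\C)$. So the cardinality of $\Phi$ is bounded in terms of $S$.

Since $Z$ is connected, \eqref{eq:semi} shows that any two elements of $\Phi$ are joined by a chain in $\Phi$ whose consecutive terms are comparable. Apply Proposition~\ref{prop:marking} with $r=2$. Each step $g_\phi^{-1}g_{\phi'}$ of such a chain satisfies $|g_\phi^{-1}g_{\phi'}|\leq c(2)$. At both vertices, $|g_v^{-1}g_{\phi(v)}|$ is bounded independently of $S$, by Lemma~\ref{lem:control} with $\delta=0$. This proves (1).

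(3) Take an adapted triangulation of $Z$ and $g_v=f(v)$. Lemma~\ref{lem:control} gives $r$ and $m$, depending only on $S$, such that all elements of $\Phi$ have rank at most $r$. For $\phi\in\Phi$, let $Z_\phi=\{z:\phi(z)=\phi\}$. For $z\in Z_\phi$, the class $f(z)H$ is at bounded distance from $-K_Y+mF$. So $f(Z_\phi)^{-1}f(Z_\phi)$ has degree bounded in terms of $S$.

If $\phi\neq\psi$ have the same rank, then $Z_\phi\cap\overline{Z_\psi}=\emptyset$ by \eqref{eq:semi}. Since $Z$ is metrisable, the sets $Z_\phi$ of a given rank have pairwise disjoint open neighbourhoods $V_\phi$. Shrink them so that $f(V_\phi)\subset f(Z_\phi)S$. They form the required cover.
\end{proof}

\subsection{Non-negative Kodaira dimension}
We may replace $X$ by its minimal model, so that $K_X$ is nef and $G=\Aut(X)$. Let $\mathbb H=\{A\in N^1(X)_\R:A^2=1,\ A\cdot H>0\}$. As $GH$ lies in a lattice, it has finitely many points within any given distance of $H$.

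\begin{Lem}\label{lem:retract}
There is a continuous $G$-equivariant map $\nu\colon\Amp(X)\to\mathbb H$ whose image lies within bounded distance of $GH$.
\end{Lem}

\begin{proof}
We first normalise ample classes to lie in $\mathbb H$. In Kodaira dimension $2$, take for $\nu$ the constant map given by $K_X$.

In Kodaira dimension $1$, the horosphere $\{A\in\mathbb H:A\cdot K_X=1\}$ is a Euclidean space on which $G$ acts through a discrete group of isometries. By Bieberbach's theorem, $G$ acts cocompactly on an invariant affine subspace. Project to the horosphere along the geodesics ending at $K_X$, and then orthogonally to this subspace.

In Kodaira dimension $0$ we use the horoballs of \cite[\S2]{Tot10}. For $A\in\mathbb H$ and isotropic classes $F,F'$ in the closed positive cone of $X_\C$, the Hodge index theorem gives
\begin{equation}\label{eq:horo}
F\cdot F'\leq2(A\cdot F)(A\cdot F').
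\end{equation}
So the sets $\{A\in\mathbb H:A\cdot F\leq\frac12\}$, for $F$ primitive, integral, nef and isotropic, are pairwise disjoint. They form a locally finite family. If one of them is non-empty, then $F\in N^1(X)_\R$, since $A\cdot\bar F=A\cdot F$ when $k=\R$. Let $\nu$ push each of these horoballs onto its boundary along the geodesics from $F$, and be the identity elsewhere.

The class $\nu(A)$ is ample. Otherwise the segment from $A$ to $\nu(A)$ would contain a class orthogonal to an irreducible curve $C\subset X_\C$. Then $C^2=-2$, and $F\cdot C>0$ because $A\cdot C>0$. At this point of the segment, $F'=F+(F\cdot C)C$ contradicts \eqref{eq:horo}.

By the cone conjecture for surfaces \cite[Theorem~2.1]{Kaw97}, there are non-zero integral nef classes $N_1,\dots,N_l$ on $X_\C$ spanning a cone whose $\Aut(X_\C)$-translates cover the ample cone. Write $\nu(A)=gA'$ with $g\in\Aut(X_\C)$ and $A'=\sum a_iN_i$, $a_i\geq0$. We have $A'\cdot N_i\geq\frac12$, by construction if $N_i^2=0$ and by the Hodge index theorem otherwise. Hence $\sum a_i\leq2$, and $\dist(\nu(A),gH)$ is bounded. This ends the proof for $k=\C$.

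If $k=\R$, the class $\bar gH$ is equally close to $\nu(A)$. So the cocycles $z=g^{-1}\bar g$ have bounded degree and lie in finitely many components of $\Aut(X_\C)$. The identity component $\Aut^0$ is a compact torus, and $H^1(\Z/2,\Aut^0)$ is finite for every continuous action. Therefore these cocycles lie in finitely many orbits for $z\mapsto a^{-1}z\bar a$, $a\in\Aut^0$. Choose representatives $g_i^{-1}\bar g_i$. For suitable $a$ and $i$, the element $h=gag_i^{-1}$ is real, and $gH=hg_iH$ is at bounded distance from $hH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree} in non-negative Kodaira dimension]
Choose $\gamma(A)\in G$ with $\dist(\gamma(A)H,\nu(A))$ uniformly bounded. There is a symmetric set $Q_0$ of bounded degree, containing the stabiliser of $H$, such that $\gamma$ is $Q_0$-continuous and $\gamma(gH)\in gQ_0$ for all $g$.

Following the segment from $H$ to $gH$ shows that $Q_0$ generates $G$. Since $SH$ is finite, (1) follows. For (2), label the cone over an adapted triangulation as before, and extend $v\mapsto g_vH$ affinely to a map $A$. For $z\in\Sp^n$, the class $f(z)^{-1}A(z)$ lies in the convex hull of the finite set $S^2H$, a compact subset of $\Amp(X)$. So $|f(z)^{-1}\gamma(A(z))|$ is bounded, and we replace $\gamma\circ A$ by $f$ on the sphere.

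For (3), let $\delta=\sup_{g\in S}|g|$. The interiors of the sets $\{z:\dist(f(z)H,h)\leq\delta\}$, $h\in GH$, cover $Z$. The multiplicity is at most the number of points of $GH$ within distance $\delta$ of $H$.
\end{proof}

\begin{Cor}[Theorem B]\label{cor:B}
Theorem B holds. More precisely, every symmetric set $Q\supset Q_0$ of bounded degree generates $G$ with relators of bounded length.
\end{Cor}

\begin{proof}
The assertion on spheres follows from Proposition~\ref{prop:degree}(2) and Lemma~\ref{lem:rips}. Together with Proposition~\ref{prop:degree}(1), it shows that $Q$ generates $G$ and that all loops in $P_Q(G)$ are null-homotopic in some $P_{Q^l}(G)$. So every relation in $Q$ is a consequence of relations of length at most $3$ in $Q^l$. Writing each element of $Q^l\setminus Q$ as a word of length at most $l$ gives relators of length at most $3l$.
\end{proof}

\section{The group $\Bir(X)$ is of type $C_\infty$}\label{sec:Cinfty}

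We now pass from sets of bounded degree to compact sets. The first step is to fill spheres inside a fixed $G_d$.

\begin{Lem}\label{lem:local}
For all $d$ and $n\geq0$ and every compact set $S$, there is a compact set $S'$ such that every $S$-continuous map $f\colon\Sp^n\to G_d$ extends to an $S'$-continuous map from the ball to $G_d$.
\end{Lem}

\begin{proof}
Being locally closed in a projective space, $\HH_d$ embeds as a closed semi-algebraic subset of some $\R^M$. Since the maps $\pi_e$ are proper, $S^{-1}S$ is contained in a set $T=\pi_e(C)$ with $C\subset\HH_e$ compact and semi-algebraic. Let $J\subset(\R\times\R^M)^{n+1}$ be the set of points $(t_i,t_ix_i)_{0\leq i\leq n}$ with $t_i\geq0$, $\sum t_i=1$, $x_i\in\HH_d$, and
\[\pi_d(x_i)^{-1}\pi_d(x_j)\in T\quad\text{whenever }t_it_j>0.\]
By Lemma~\ref{lem:top}, $J$ is semi-algebraic. Hence there is a homotopy $h_u\colon J\to J$, $u\in[0,1]$, from the identity to a map with image in a compact set $J_0\subset J$.

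Define $\lambda\colon J\to G_d$ by sending a point to $\pi_d(x_i)$, where $i$ is the first index for which $t_i$ is maximal. Since $t_i\geq1/(n+1)$ and $\HH_d$ is closed in $\R^M$, the set $\lambda(J_0)$ lies in a compact set $K$.

Let $U$ be a compact neighbourhood of $1$ in some $G_{d'}$ containing $G_d^{-1}G_d$. We claim that $\lambda$ is $TU$-continuous. Let $w'$ be close to $w$, and let $j$ be the index selected at $w'$. Then $t_j>0$ and $x_j'$ is close to $x_j$. Hence $\lambda(w')\in\pi_d(x_j)U\subset\lambda(w)TU$.

Now take the barycentric subdivision of a triangulation adapted to $f$. Its vertices have colours $0,\dots,n$, and each maximal simplex has one vertex $v_i$ of each colour $i$. Lift each $f(v)$ to $x_v\in\HH_d$. The formula $\sum t_iv_i\mapsto(t_i,t_ix_{v_i})_i$ defines a continuous map $\psi\colon\Sp^n\to J$, and $\lambda\psi$ is $T$-close to $f$. For $z\in\Sp^n$, put
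\[\tilde f(tz)=\begin{cases}\lambda(h_{2-2t}(\psi(z)))&\text{if }\frac12\leq t\leq1,\\ 1&\text{if }0\leq t<\frac12.\end{cases}\]
This map is $(TU\cup K^{-1})$-continuous. It remains to replace it by $f$ on the sphere and to apply Remark~\ref{rmk:cont}.
\end{proof}

\begin{Prop}\label{prop:fill}
For every $n\geq0$ and every compact set $S$, there is a compact set $S'$ such that every $S$-continuous map $f\colon\Sp^n\to G$ has an $S'$-continuous extension to the ball.
\end{Prop}

\begin{proof}
Proposition~\ref{prop:degree}(2) gives a $T$-continuous extension $f_0$, with $T$ of bounded degree. Take a triangulation of the ball adapted to $f_0$, and let $Z_j$ be the union of $\Sp^n$ and the $j$-skeleton. We extend $f$ successively over the $Z_j$, so that on $Z_j$ it is $S_j$-continuous and $T_j$-close to $f_0$. Here $S_j$ is compact, $T_j$ has bounded degree, and both depend only on $S$ and $n$.

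On $Z_0$ we use $f_0$. Let $\Delta\not\subset\Sp^n$ be a simplex of dimension $j+1$, and let $g$ be the value of $f_0$ at one of its vertices. Then $g^{-1}f(\partial\Delta)\subset T^{-1}TT_j\subset G_d$ for a suitable $d$ independent of $\Delta$. Lemma~\ref{lem:local} extends $f$ over $\Delta$, with values in $gG_d$. The inductive hypothesis holds with $T_{j+1}=T^{-1}TG_d$, and with $S_{j+1}$ the union of $S_j$ and the compact set given by the lemma.
\end{proof}

To make $S'$ independent of $n$, we need the compact version of Proposition~\ref{prop:degree}(3).

\begin{Lem}\label{lem:cover}
For every compact symmetric set $S$ there are an integer $l$ and a compact symmetric set $T$ such that, for every compact polyhedron $Z$ and every $S$-continuous $f\colon Z\to G$, there is a finite open cover of $Z$ of multiplicity at most $l$ by sets $V$ with $f(V)^{-1}f(V)\subset T$.
\end{Lem}

\begin{proof}
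Start from a cover of multiplicity at most $r$ by open sets $V$ with $f(V)^{-1}f(V)\subset G_d$, where $r$ and $d$ depend only on $S$. Choose a symmetric open neighbourhood $O$ of $1$ in $G$ such that $O\cap G_d$ lies in a compact set $U$.

For each $V$, let $P\subset f(V)$ be a maximal subset such that $p^{-1}p'\notin O$ for distinct $p,p'\in P$. Then $f(V)\subset PU$. So the interiors $V_p$ of the sets $V\cap f^{-1}(pUS)$, $p\in P$, cover $V$. If $z\in V_p$, then $f(z)^{-1}p$ lies in the compact set $(US)^{-1}$. Cover this set by open sets $O_1,\dots,O_a$ with $O_i^{-1}O_i\subset O$. Each $O_i$ contains at most one point of $f(z)^{-1}P$, so $z$ lies in at most $a$ of the $V_p$. We take $l=ra$ and $T=(US)^{-1}US$, and pass to a finite subcover.
\end{proof}

\begin{Thm}[Theorem A(2)]\label{thm:Cinfty}
Every compact symmetric set $S\subset G$ is contained in a compact symmetric set $S'$ such that, for all $n\geq0$, every map $\Sp^n\to P_S(G)$ is null-homotopic in $P_{S'}(G)$.
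\end{Thm}

\begin{proof}
Let $f\colon\Sp^n\to G$ be $S$-continuous, and take the cover of Lemma~\ref{lem:cover}. Its nerve $Z$ has dimension less than $l$, and a partition of unity gives a continuous map $\psi\colon\Sp^n\to Z$. Choose $g_V\in f(V)$ for each member $V$ of the cover. Define $f'\colon Z\to G$ by $f'(z)=g_V$, where $V$ is a vertex of the smallest simplex containing $z$. Then $f'$ is $T^2$-continuous, and $f'\psi$ is $T$-close to $f$.

Extend $f'$ over the cone on $Z$, one skeleton at a time, by Proposition~\ref{prop:fill}. This takes at most $l$ steps. So the extension is $T'$-continuous for a compact set $T'$ depending only on $S$. Compose it with the cone on $\psi$, and replace the result by $f$ on the sphere. We conclude by Remark~\ref{rmk:cont} and Lemma~\ref{lem:rips}.
\end{proof}

\section{The group $\Bir(X)$ is compactly presented}\label{sec:cp}

In Theorem~\ref{thm:Cinfty} the set $S$ has to be enlarged, whereas a presentation needs one set that accounts for all its own relations. To find it, we write each generator of Theorem B as a product of small steps. The steps shrink as the generator goes to infinity, so that they form a compact set.

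\begin{Thm}[Theorem A(1)]\label{thm:cp}
Every compact set $K\subset G$ is contained in a compact set that generates $G$ with relators of bounded length.
\end{Thm}

\begin{proof}
\emph{Step 1: a semi-algebraic presentation.} Choose $d$ with $K\cup Q_0\subset G_d$, and put $Q=G_d\cup G_d^{-1}$. By Corollary~\ref{cor:B}, $Q$ generates $G$ with relators of length at most some $l$. Let $M=(\HH_d\sqcup\HH_d)^l$. Define $p\colon M\to G$ by applying $\pi_d$ on the first copy of $\HH_d$ and $x\mapsto\pi_d(x)^{-1}$ on the second, and multiplying. Then $p$ is continuous with image $Q^l$, and
\[R=\{(y_1,y_2,y_3)\in M^3:p(y_1)p(y_2)=p(y_3)\}\]
is semi-algebraic. We have
\begin{equation}\label{eq:pres}
G=\langle\, M\mid y_1y_2=y_3\text{ for }(y_1,y_2,y_3)\in R\,\rangle.
\end{equation}
Indeed, these relations identify points of $M$ with the same image, and allow one to multiply out any word of length at most $l$ in $Q$.

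\emph{Step 2: the compact set.} Fix a strong deformation retraction of $M$ onto a compact set $M_0$. Using the tracks of this deformation, write $M$ as a union of compact sets $M_1,M_2,\ldots$ such that each point of $M_j$ is joined to $M_0$ by a path in $M_j$. Choose $e$ with $Q^{4l}\subset G_e$, and a decreasing basis $(U_j)$ of compact neighbourhoods of $1$ in $G_e$. If $C_j\subset U_j$ are compact sets containing $1$, then $\bigcup_jC_j$ is compact.

Put $\delta(y,y')=p(y)^{-1}p(y')$. For each $j\geq1$, cover $M_j$ by the interiors of finitely many compact connected sets $P\subset M$ with $\delta(P\times P)\subset U_j$. We call these sets \emph{patches}. The union $S_1$ of all the sets $\delta(P\times P)$ is compact.

For each $j\geq1$, choose $i(j)$ so large that the compact set
\[\{p(y)^{-1}sp(y):y\in M_j,\ s\in S_1\cap U_{i(j)}\}\]
lies in $U_j$. The union $S_2$ of these sets is also compact. Put $S=p(M_0)\cup S_1\cup S_2$. Let $\Gamma$ be the group generated by symbols $[s]$, $s\in S$, subject to all relations of length at most $4$ that hold in $G$. Let $\theta\colon\Gamma\to G$ be the natural homomorphism.

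\emph{Step 3: lifting the generators.} For $y,y',y''$ in one patch we have $[\delta(y,y')][\delta(y',y'')]=[\delta(y,y'')]$. So $M\times\Gamma$ has a structure of covering space of $M$ whose local sections near $y$ are the maps $y'\mapsto\gamma[\delta(y,y')]$, $\gamma\in\Gamma$. The map $y\mapsto[p(y)]$ is a continuous section over $M_0$. It extends to a continuous section $y\mapsto\hat y$ over $M$, because $M_0$ is a deformation retract. The function $\theta(\hat y)p(y)^{-1}$ is locally constant and trivial on $M_0$, so $\theta(\hat y)=p(y)$. As patches are connected,
\begin{equation}\label{eq:step}
\hat y'=\hat y\,[\delta(y,y')]\quad\text{whenever $y,y'$ lie in one patch.}
\end{equation}

Let $s\in S_1\cap U_{i(j)}$. By \eqref{eq:step} and the relations of length $4$, the function $y\mapsto\hat y\,[p(y)^{-1}sp(y)]\,\hat y^{-1}$ is locally constant on $M_j$. It equals $[s]$ on $M_j\cap M_0$. Hence
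\begin{equation}\label{eq:conj}
\hat y^{-1}[s]\,\hat y=[p(y)^{-1}sp(y)]\quad\text{for }y\in M_j,\ s\in S_1\cap U_{i(j)}.
\end{equation}
Equations \eqref{eq:step} and \eqref{eq:conj} show that the elements $\hat y$ generate $\Gamma$.

\emph{Step 4: lifting the relations.} We claim that $\hat y_1\hat y_2\hat y_3^{-1}$ is locally constant on $R$. Let $(y_i')\in R$ be close to $(y_i)\in R$, and put $s_i=\delta(y_i,y_i')\in S_1$. Choose $j$ with $y_2\in M_j$. We may assume that $s_1\in U_{i(j)}$, and then
\[\hat y_1'\hat y_2'(\hat y_3')^{-1}=\hat y_1\hat y_2\,\bigl([p(y_2)^{-1}s_1p(y_2)]\,[s_2]\,[s_3]^{-1}\bigr)\,\hat y_3^{-1}.\]
The word in parentheses has length $3$ and is trivial in $G$, hence in $\Gamma$. This proves the claim.

The set $R$ has finitely many components, so $\hat y_1\hat y_2\hat y_3^{-1}$ takes finitely many values, all in $\ker\theta$. Let $\Gamma'$ be the quotient of $\Gamma$ by these finitely many relators. By \eqref{eq:pres}, $y\mapsto\hat y$ defines a homomorphism $G\to\Gamma'$. It is surjective by Step 3, and $\theta$ induces a left inverse. So $\Gamma'\cong G$, and $S$ generates $G$ with relators of bounded length.

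Finally, $K\subset p(C)$ for a compact set $C\subset M$, by Lemma~\ref{lem:top}. Finitely many patches cover $C$, so the elements of $K$ have bounded word length with respect to $S$. Adding them as generators only adds relators of bounded length.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{Prop}\label{prop:notcontr}
Let $k$ be $\R$ or $\C$, and $G=\Bir(\PP^2_k)$. There is no compact symmetric set $S$ for which $P_S(G)$ is contractible.
\end{Prop}

\begin{proof}
Let $r$ and $T$ be given by Proposition~\ref{prop:degree}(3). The maps
\[(x,y)\mapsto\Bigl(x,\ y\prod_{i=1}^r(x-i)^{a_i}\Bigr),\qquad a\in\Z^r,\]
form a subgroup $\Z^r\subset G$ that meets each set of bounded degree in a finite set. If $P_S(G)$ were contractible, there would be a continuous $\Z^r$-equivariant map $\alpha\colon\R^r\to P_S(G)$. Let $f(z)$ be a vertex of the smallest simplex containing $\alpha(z)$. Then $f$ is $S$-continuous, and $f(z)\in\lfloor z\rfloor E$ for a fixed finite set $E$.

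If $f(V)^{-1}f(V)\subset T$ and $z,z'\in V$, then $\lfloor z'\rfloor-\lfloor z\rfloor$ lies in the finite set $\Z^r\cap ETE^{-1}$. So arbitrarily large cubes in $\R^r$ have open covers of multiplicity at most $r$ by sets of uniformly bounded diameter. This contradicts Lebesgue's covering theorem.
\end{proof}

The negative part of the last statement is the argument of Hudson and Pan \cite{Pan99}, used for $k=\C$ in \cite[Lemma~5.17]{BF13}.

\begin{Cor}[Corollary C]\label{cor:C}
Let $k$ be a local field and $n\geq2$. The following are equivalent:
\begin{enumerate}
\item $\Bir(\PP^n_k)$ is compactly generated;
\item $\Bir(\PP^n_k)$ is compactly presented;
\item $\Bir(\PP^n_k)$ is of type $C_\infty$;
\item $n=2$, and $k$ is $\R$ or $\C$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem A, (4) implies (2) and (3). Each of these implies (1); for (3), take $S=\{1\}$ and spheres of dimension $0$.

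Assume (1). Then every element is a product of maps of degree at most some $d$. The inverse of such a map $h$ has degree at most $d^{n-1}$. Substituting $h$ into $h^{-1}$ gives $[Rx_0:\dots:Rx_n]$ with $\deg R<d^n$, and every hypersurface contracted by $h$ lies in $\{R=0\}$. Now follow a contracted hypersurface through a product until the first factor that contracts it. This shows that each irreducible hypersurface contracted by an element of $\Bir(\PP^n_k)$ is $k$-birational to a hypersurface of degree less than $d^n$.

For irreducible $P\in k[x_1,\dots,x_{n-1}]$, the map $(x_1,\dots,x_{n-1},Px_n)$ contracts $V=\{P=0\}$. If $k$ is non-archimedean, take $P\in k[x_1]$ separable of degree greater than $d^n$. Then $V$ has too many geometric components. If $k$ is archimedean and $n\geq3$, take $P=x_1^e+x_2^e-1$. A general plane section of any hypersurface birational to $V$ dominates the Fermat curve of degree $e$, which is impossible in degree less than $d^n$ when $e$ is large. So (4) holds.
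\end{proof}

\end{document}
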